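\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Discrete curves and the Toda hierarchy:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffmann and Kutz showed that each flow of the Toda hierarchy comes from a
flow on discrete curves in $\C^2$. We prove their theorem by reading off one
row of one matrix equation. We also obtain the Lax matrices of all flows from
the curve itself, whose determinants form an inverse of the Jacobi matrix.
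\end{abstract}

\section{Introduction}

This paper is about motions of discrete curves $\g:\Z\to\C^2$ and their
relation to the Toda equation
\[
\ddot q_k=e^{q_{k+1}-q_k}-e^{q_k-q_{k-1}}
\]
and its higher flows. The equation goes back to Toda \cite{To} and its Lax form
to Flaschka and Manakov \cite{Fl,Ma}; the hierarchy is treated in the books
\cite{FT,Te}. Hoffmann and Kutz \cite{HK} expressed the Toda variables by
determinants of neighboring points of a curve. Their main theorem turns the
$2\times2$ Lax matrices of any Toda flow into a curve flow with the same Lax
matrices. Kutz \cite{Ku} went on to the Poisson brackets of closed curves.
Curve flows that induce the first Toda flow also appear in work of Marshall
\cite{Mar} and of Mansfield, Mar\'\i\ Beffa and Wang \cite[Theorem 5.2]{MMW}.
For the whole hierarchy the proof in \cite{HK} is the only one we know.
We proceed in the following order.

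Section~\ref{sec:curves} fixes the notation for curves, flows and frames.

In section~\ref{sec:toda} the theorem is stated and proved. The proof in
\cite{HK} first computes the Lax matrix of a general curve flow. Equating it to
the Toda matrix gives four equations per site for two unknowns, and the two
resulting constraints are identified with consequences of the 21- and
22-entries of the zero curvature equation. We use these two entries as well,
but as a single row, and we apply that row to the frame of the curve. It then
says that two successive frames assign the same velocity to their common point.
No general Lax matrix has to be computed and no constraint has to be derived.
The proof of the theorem is complete at this stage.

In section~\ref{sec:all} we show that even the Toda Lax matrices, which the
theorem takes as given, need not be quoted. Their usual derivation from the
operator form of the hierarchy \cite[Section 12.2]{Te}, written out by Ong and
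Remling \cite[Appendix A]{OR}, involves an induction over powers of the Jacobi
matrix, two long calculations and a separate argument for a summation constant.
In \ref{sec:inverse} we replace this by one observation: the triangular matrix
of the determinants $\det(\g_i,\g_j)$, $i>j$, inverts the Jacobi matrix. This
lifts all Toda flows to curves at once. The Lax matrices are read off in
\ref{sec:explicit}, and the first three flows are listed in \ref{sec:three}.

\section{Discrete curves and their flows}\label{sec:curves}

\subsection{Curves in $\C^2$}

For a discrete curve $\g:\Z\to\C^2$ put
\[
g_k=\det(\g_k,\g_{k+1}),\qquad u_k=\det(\g_{k-1},\g_{k+1}).
\]
We always assume $g_k\neq0$ for all $k$. Then
\begin{equation}\label{eq:three}
u_k\g_k=g_k\g_{k-1}+g_{k-1}\g_{k+1},
\end{equation}
because the two sides have the same determinant with each of the basis vectors
$\g_{k-1},\g_k$.

A flow assigns a velocity $\dot\g_k$ to each point, and a dot denotes the
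induced derivative of any function of finitely many points. In \cite{HK} flows
are written as
\begin{equation}\label{eq:flow}
\dot\g_k=\alpha_k\g_k+\frac{\beta_k}{u_k}(\g_{k+1}-\g_{k-1}).
\end{equation}
The numbers $\alpha_k,\beta_k$ are coordinates for $\dot\g_k$ when $u_k\ne0$
and $g_{k-1}+g_k\neq0$. We assume these two conditions wherever
$\alpha_k,\beta_k$ occur, and nowhere else.

\subsection{Frames and zero curvature}

By \eqref{eq:three} we have $F_{k+1}=L_kF_k$, where
\begin{equation}\label{eq:L}
F_k=\begin{pmatrix}\g_k^T\\ \g_{k-1}^T\end{pmatrix},\qquad
L_k=\begin{pmatrix}u_k/g_{k-1}&-g_k/g_{k-1}\\1&0\end{pmatrix}.
\end{equation}
The frame $F_k$ is invertible, as $\det F_k=-g_{k-1}$. So a flow determines
unique matrices $W_k$ with $\dot F_k=W_kF_k$, the \emph{Lax matrices of the
curve flow}. Differentiating $F_{k+1}=L_kF_k$ gives its \emph{compatibility
equation}
\begin{equation}\label{eq:comp}
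\dot L_k=W_{k+1}L_k-L_kW_k.
\end{equation}

\section{The Toda lattice as a flow on curves}\label{sec:toda}

\begin{definition}\label{def:lax}
Fix $\lambda\in\C$. The Toda variables of $\g$ are $g_k$ and
\[
p_k=\frac{u_k}{g_{k-1}g_k}-\lambda,
\]
so that the upper left entry of $L_k$ is $g_k(p_k+\lambda)$. A prime denotes
the derivative of a function of these variables along the $n$-th Toda flow,
with $\lambda'=0$. \emph{Lax matrices of the $n$-th Toda flow} are $2\times2$
matrices $V_k=(v_k^{ij})$ that satisfy
\begin{equation}\label{eq:zc}
L_k'=V_{k+1}L_k-L_kV_k\qquad(k\in\Z).
\end{equation}
\end{definition}

Here $p_k$ and $g_k^{-2}=e^{q_{k+1}-q_k}$ are the Flaschka--Manakov variables.
The flows themselves are recalled in \eqref{eq:lax} below, but their form plays
no role in this section. We admit every solution of \eqref{eq:zc}. This
includes the matrices of \cite{FT}, taken as in \cite{HK} in the gauge
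\eqref{eq:L}.

\begin{theorem}[Hoffmann and Kutz]\label{thm:main}
Let $V_k$ be Lax matrices of the $n$-th Toda flow, and move $\g$ by
\eqref{eq:flow} with
\begin{equation}\label{eq:ab}
\alpha_k=v_k^{11}+\frac{v_k^{12}u_k}{g_{k-1}+g_k},\qquad
\beta_k=-\frac{v_k^{12}g_{k-1}u_k}{g_{k-1}+g_k}.
\end{equation}
Then $W_k=V_k$ for all $k$. Thus the compatibility equation \eqref{eq:comp} of
the curve flow is the equation \eqref{eq:zc} of the $n$-th Toda flow, and
$\dot L_k=L_k'$.
\end{theorem}

\begin{proof}
By \eqref{eq:three} the flow is
\[
\dot\g_k=v_k^{11}\g_k+v_k^{12}\,
\frac{u_k\g_k-g_{k-1}\g_{k+1}+g_{k-1}\g_{k-1}}{g_{k-1}+g_k}
=v_k^{11}\g_k+v_k^{12}\g_{k-1},
\]
so the upper row of $V_kF_k$ is $\dot\g_k^T$. Multiplying \eqref{eq:zc} by
$F_k$ gives
\[
V_{k+1}F_{k+1}=L_k\,(V_kF_k)+L_k'F_k .
\]
Since the lower row of $L_k$ is the constant $(1,0)$, the lower row of
$V_{k+1}F_{k+1}$ is $\dot\g_k^T$ too. This holds for all $k$, hence
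$V_kF_k=\dot F_k$.
\end{proof}

The theorem is sometimes stated in terms of the variables $g_k,p_k$, as in
\cite{Ku}. For this form one uses the trace relation recorded in \cite{HK}:
call the $V_k$ \emph{normalized} if $\tr V_{k+1}=g_k'/g_k$.

\begin{corollary}\label{cor:fields}
If the $V_k$ are normalized, then $\dot g_k=g_k'$ and $\dot p_k=p_k'$.
\end{corollary}

\begin{proof}
From $\det F_{k+1}=-g_k$ we get $\dot g_k/g_k=\tr W_{k+1}=g_k'/g_k$. The upper
left entry of $\dot L_k=L_k'$ then gives $\dot p_k=p_k'$.
\end{proof}

\begin{remark}
Normalizing only removes a dilation. Since $\det L_k=g_k/g_{k-1}$, equation
\eqref{eq:zc} implies
$g_k'/g_k-g_{k-1}'/g_{k-1}=\tr V_{k+1}-\tr V_k$. Therefore
$2c=\tr V_{k+1}-g_k'/g_k$ does not depend on $k$, and the $V_k-cI$ are
normalized Lax matrices. The term $cI$ contributes $c\g_k$ to $\dot\g_k$, which
affects $\dot g_k$ but not $\dot L_k$.
\end{remark}

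\begin{remark}
The entries of $W_k$ were not needed. To compare with \cite{HK}, use
\eqref{eq:three} to eliminate $\g_{k+1}$ from $\dot\g_k$ and $\g_{k-2}$ from
$\dot\g_{k-1}$ in \eqref{eq:flow}. The result is the matrix displayed there:
\[
W_k=\begin{pmatrix}
\alpha_k+\frac{\beta_k}{g_{k-1}}&
-\bigl(1+\frac{g_k}{g_{k-1}}\bigr)\frac{\beta_k}{u_k}\\[4pt]
\bigl(1+\frac{g_{k-2}}{g_{k-1}}\bigr)\frac{\beta_{k-1}}{u_{k-1}}&
\alpha_{k-1}-\frac{\beta_{k-1}}{g_{k-1}}
\end{pmatrix}.
\]
\end{remark}

\section{The flows of the hierarchy and their Lax matrices}\label{sec:all}

\subsection{The inverse of the Jacobi matrix}\label{sec:inverse}

For a $\Z\times\Z$ matrix $X$ let $X_+$, $X_0$, $X_-$ be its strictly upper
triangular, diagonal and strictly lower triangular parts. Let $H$ be the
symmetric tridiagonal matrix with
\[
H_{kk}=p_k,\qquad H_{k,k+1}=H_{k+1,k}=-1/g_k .
\]
The $n$-th Toda flow, $n\ge1$, is defined by
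\begin{equation}\label{eq:lax}
H'=[P,H],\qquad P=\tfrac12\bigl((H^n)_+-(H^n)_-\bigr)=-P^T .
\end{equation}
This is the definition of \cite{Te,OR}, with signs and time scale chosen to
agree with \cite{HK}. What follows extends by linearity to linear combinations
of these flows.

To a curve $\g$ we attach the matrices
\[
J=H+\lambda I,\qquad D=\bigl(\det(\g_i,\g_j)\bigr)_{i,j\in\Z},\qquad G=D_- .
\]
Thus $D=G-G^T$. In each product below at most one factor has infinitely many
nonzero diagonals, so all sums are finite and multiplication is associative.

The ingredients are classical. The table $D$ is familiar from frieze patterns
(see \cite[Section 3.3]{AFIT}), and the next lemma is variation of constants
for a second order difference equation (see \cite[Chapter 1]{Te}). Moving
eigenfunctions by $P$ is the idea of Lax \cite{La}, and trading $P$ for a
triangular matrix is standard for Toda flows. We do not know an earlier use of
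$G$ to prove the correspondence with curves.

\begin{lemma}\label{lem:inverse}
$JG=GJ=I$.
\end{lemma}

\begin{proof}
Dividing \eqref{eq:three} by $g_{k-1}g_k$ gives $\sum_jJ_{kj}\g_j=0$, so
$JD=DJ=0$. The matrix $G$ agrees with $D$ on and below the diagonal, and it
vanishes on and above the diagonal. As $J$ is tridiagonal, it follows that $JG$
and $GJ$ vanish both strictly below and strictly above the diagonal. Finally
$(JG)_{kk}=J_{k,k+1}D_{k+1,k}=1$ and $(GJ)_{kk}=D_{k,k-1}J_{k-1,k}=1$.
\end{proof}

Put $A=H^n-(-\lambda)^nI$ and $B=A_-+\frac12A_0$. Then $B$ is lower triangular
and
\begin{equation}\label{eq:split}
P=\tfrac12A-B .
\end{equation}

\begin{theorem}\label{thm:lift}
Under the curve flow $\dot\g_k=\sum_jP_{kj}\g_j$ the variables $g_k,p_k$ follow
the $n$-th Toda flow, that is, $\dot H=[P,H]$.
\end{theorem}

\begin{proof}
Since the determinant is bilinear and $P^T=-P$,
\[
\dot D=[P,D]=[P,G]-[P,G]^T .
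\]
By the lemma $G$ commutes with $A$, which is a polynomial in $J$. So
$[P,G]=[G,B]$ is strictly lower triangular, and therefore
$\dot G=\dot D_-=[P,G]$. Differentiating $JG=I$ now gives
\[
\dot H=\dot J=-J\dot GJ=-J(PG-GP)J=PJ-JP=[P,H].\qedhere
\]
\end{proof}

All data $g_k\neq0$, $p_k$, $\lambda$ come from a curve: choose $\g_0,\g_1$
with determinant $g_0$, set $u_k=g_{k-1}g_k(p_k+\lambda)$, and solve
\eqref{eq:three} in both directions. In particular the theorem shows that
$[P,H]$ is always symmetric and tridiagonal, so that \eqref{eq:lax} is
consistent.

\subsection{The Lax matrices of the $n$-th flow}\label{sec:explicit}

Let $R=\sum_{m=0}^{n-1}(-\lambda)^{n-1-m}H^m$, so that $A=RJ$. Up to gauge and
conventions the following formula is known \cite[(4.2) and Theorem A.1]{OR}.

\begin{proposition}\label{prop:V}
The matrices
\begin{equation}\label{eq:V}
V_k=\frac1{g_{k-1}}
\begin{pmatrix}-R_{k,k-1}&R_{kk}\\-R_{k-1,k-1}&R_{k-1,k}\end{pmatrix}
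+\frac12\begin{pmatrix}-A_{kk}&0\\0&A_{k-1,k-1}\end{pmatrix}
\end{equation}
are normalized Lax matrices of the $n$-th Toda flow, for every $\lambda$.
\end{proposition}

\begin{proof}
Take a curve with the given data and move it as in theorem~\ref{thm:lift}. Dot
and prime then agree on $g_k$ and $p_k$. By \eqref{eq:comp} and
$\dot g_k/g_k=\tr W_{k+1}$, the $W_k$ are normalized Lax matrices of the Toda
flow. It remains to compute them. We have $\det(\dot\g_i,\g_j)=(PD)_{ij}$, so
by Cramer's rule
\begin{equation}\label{eq:cramer}
g_{k-1}\dot\g_i=-(PD)_{i,k-1}\,\g_k+(PD)_{ik}\,\g_{k-1}.
\end{equation}
Lemma~\ref{lem:inverse} and its transpose give $AG=AG^T=R$, and with
\eqref{eq:split}
\[
PD=PG+P^TG^T=R-BG-(GB)^T .
\]
Here $BG$ and $GB$ are strictly lower triangular, with $(k,k-1)$-entries
$-\frac12g_{k-1}A_{kk}$ and $-\frac12g_{k-1}A_{k-1,k-1}$ respectively. Taking
$i=k$ and $i=k-1$ in \eqref{eq:cramer} yields the two rows of \eqref{eq:V}.
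\end{proof}

\begin{remark}
If $V_k+\Delta_k$ is another choice of Lax matrices for the same flow, then
$\Delta_{k+1}L_k=L_k\Delta_k$. So $C=F_k^{-1}\Delta_kF_k$ does not depend on
$k$, and every flow in theorem~\ref{thm:main} has the form
$\dot\g_k=\sum_jP_{kj}\g_j+C^T\g_k$. The choice is normalized exactly when
$\tr C=0$.
\end{remark}

\subsection{The first three flows}\label{sec:three}

Insert \eqref{eq:V} in \eqref{eq:ab} and use
\[
A_{kk}=(RJ)_{kk}=(p_k+\lambda)R_{kk}-\frac{R_{k,k+1}}{g_k}
-\frac{R_{k,k-1}}{g_{k-1}} .
\]
Since $R$ is symmetric, the $n$-th flow has the coefficients
\begin{align*}
\alpha_k&=-\frac12\,\frac{g_{k-1}-g_k}{g_{k-1}+g_k}\,(p_k+\lambda)R_{kk}
+\frac12\Bigl(\frac{R_{k,k+1}}{g_k}-\frac{R_{k-1,k}}{g_{k-1}}\Bigr),\\
\beta_k&=-\frac{g_{k-1}g_k}{g_{k-1}+g_k}\,(p_k+\lambda)R_{kk}.
\end{align*}
For $n\le3$ the entries of $R$ are
\[
\begin{array}{c|c|c}
n&R_{kk}&R_{k,k+1}\\ \hline
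1&1&0\\
2&p_k-\lambda&-1/g_k\\
3&p_k^2-\lambda p_k+\lambda^2+g_{k-1}^{-2}+g_k^{-2}&
-(p_k+p_{k+1}-\lambda)/g_k
\end{array}
\]
This recovers the coefficients listed in \cite{HK}, with one exception. For
$n=2$ the last term of our $\alpha_k$ is $-\frac12(g_k^{-2}-g_{k-1}^{-2})$. The
arXiv version of \cite{HK} has $-\frac12(g_k^{-2}-2g_{k-1}^{-2}+g_{k-2}^{-2})$
in its place, which appears to be a misprint.

\section{Conclusion}

The theorem of Hoffmann and Kutz rests on the fact that the lower row of $L_k$
is $(1,0)$. Any solution of the zero curvature equation therefore moves
overlapping frames consistently, and so it moves the curve. The part that is
special to the Toda hierarchy is the existence of such solutions given by local
formulas. This too can be seen on the curve: the determinants form an inverse
of the Jacobi matrix, and a Lax equation for a matrix is also a Lax equation
for its inverse.

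\end{document}
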